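# Mortal random walkers on the triangular lattice: the optimal shape of a confined geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** To understand how the shape of a small surface affects diffusion-limited reactions, we study the probability that two mortal random walkers meet on a periodic triangular lattice. We prove that among all periodic lattices with $3L^2$ sites, twisted ones included, this probability is largest for the regular hexagon with opposite edges identified. This holds for every $L$ and every survival probability, and the maximizer is unique. We then show that on $L_1\times L_2$ lattices with a fixed number $S\ge100$ of sites, every distortion of the aspect ratio strictly lowers the encounter probability. Both results are exact inequalities at finite size. They extend to mean encounter times, heat traces, spanning trees and trapping on the honeycomb lattice.

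## 1 Introduction

Many reactions on small surfaces depend on whether two diffusing particles find each other in the time available. A well-known case is the formation of molecular hydrogen on interstellar dust grains [1]. Two adsorbed atoms hop across the grain and react if they meet before either desorbs. The *encounter probability* $p$ of this event determines the reaction term in master equation models of the process [2].

Building on [3,4], Lohmar and Krug [5] studied $p$ on periodic square and triangular lattices. They concluded that distorting a lattice at fixed size always lowers $p$. Their evidence was numerical, supported by limiting cases and by the second derivative of a truncated expansion for the square lattice.

For the square lattice with sides of at least three, this conclusion now follows from work of Zhang [6], who orders the heat and resolvent traces of Cartesian products of cycles. That proof factorizes the trace and applies the Hartman–Watson representation [7] to each factor. The triangular lattice has no such factorization. Zhang also notes that the standard torus need not remain optimal once arbitrary periodic identifications are allowed.

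The best of all periodic shapes is known in the continuum. Montgomery [8] showed that the hexagonal flat torus has the smallest heat trace at given area, and a recent preprint [9] extends the underlying energy inequality to general point configurations. Discrete tori have been related to flat ones asymptotically [10]. These results do not settle the lattice problem. A lattice walk is neither Gaussian nor isotropic, and it distinguishes tori that are congruent in the continuum. Indeed, the usual $L\times L$ triangular torus has exactly Montgomery's shape and yet can be beaten (Section 5).

Our aim is to find the optimal shape for the lattice walk itself, and to prove the aspect ratio claim of [5] for the triangular lattice. Section 2 introduces the model, states both results and collects the tools. Section 3 proves the optimality of the hexagon, and Section 4 treats the aspect ratio. Section 5 discusses consequences. Technical estimates are derived in the Appendices. All decimal constants are rounded values of elementary functions.

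## 2 Random walk treatment

### 2.1 Model and definitions

We write the triangular lattice as $\mathcal T=\{x\in\mathbb Z^3:x_1+x_2+x_3=0\}$, with $|x|^2=\frac12\sum_jx_j^2$. The six steps are the permutations of $(1,-1,0)$. A torus with $S$ sites is a quotient $\mathcal T/\Lambda$, where the *period lattice* $\Lambda$ is any sublattice of index $S$.

Plane waves have the form $e^{i(k_1x_2-k_2x_1)}$, and we set $k_3=-k_1-k_2$. A basis of $\Lambda$ has determinant $\pm S$, so the wave is periodic exactly when $k\in(2\pi/S)\Lambda$. Taking $k$ modulo $2\pi\mathcal T$ gives the $S$ *modes* of the torus.

The two walkers start independently and uniformly. Their separation is a single walk, with survival probability $0<\xi<1$ per step. The probability that it reaches the origin is given by [4,5]

$$p_\Lambda^{-1}=\sum_{\text{modes}}\frac{1-\xi}{1-\xi\lambda(k)},\qquad \lambda(k)=\frac13\sum_j\cos k_j. \tag{1}$$

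Excluding coinciding initial positions replaces $p$ by $(Sp-1)/(S-1)$, which affects none of our comparisons.

Two families of tori matter here. The $L_1\times L_2$ torus of [5] has periods $(L_2,0,-L_2)$ and $(0,L_1,-L_1)$, with $L_2\le L_1$. The *hexagon* has the period lattice $H_L$ generated by $L(2,-1,-1)$ and $L(-1,2,-1)$. It is a regular hexagon of side $L$ with opposite edges glued, and it has $S=3L^2$ sites.

### 2.2 Exact results

Let $\rho=|e^{-ik_2}+e^{ik_1}+1|$, so that

$$\rho^2=3+6\lambda=1+8\prod_j\cos(k_j/2). \tag{2}$$

The modified Bessel function $I_0(r\rho)$ is the average over $\vartheta$ of $\exp\{r[\cos(\vartheta-k_2)+\cos(\vartheta+k_1)+\cos\vartheta]\}$. Expanding the three factors shows that its Fourier coefficient at $x\in\mathcal T$ is $\prod_jI_{x_j}(r)$. Therefore

$$Z_\Lambda(r):=\sum_{x\in\Lambda}I_{x_1}(r)I_{x_2}(r)I_{x_3}(r)=\frac1S\sum_{\text{modes}}I_0(r\rho). \tag{3}$$

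Since $\int_0^\infty rK_0(zr)I_0(\rho r)\,dr=(z^2-\rho^2)^{-1}$ for $z>\rho$, equation (1) becomes

$$p_\Lambda^{-1}=\frac{6S(1-\xi)}{\xi}\int_0^\infty rK_0(zr)Z_\Lambda(r)\,dr,\qquad z^2=3+\frac6\xi. \tag{4}$$

Such Bessel integrals are known for the infinite lattice [11]. What matters here is that the weight is positive and independent of the shape. We prove two statements.

**Result A.** *For every $L\ge1$ and every period lattice $\Lambda\ne H_L$ of index $3L^2$,*

$$Z_\Lambda(r)>Z_{H_L}(r)\ \text{ for all } r>0,\qquad\text{hence}\qquad p_\Lambda<p_{H_L}\ \text{ for all }0<\xi<1. \tag{5}$$

**Result B.** *If $L_1L_2=L_1'L_2'=S\ge100$ and $1\le L_2'<L_2\le L_1$, then*

$$Z_{L_1'\times L_2'}(r)>Z_{L_1\times L_2}(r)\ \text{ for all } r>0,\qquad\text{hence}\qquad p_{L_1'\times L_2'}<p_{L_1\times L_2}\ \text{ for all }0<\xi<1. \tag{6}$$

The variable $r$ acts as a number of steps. We call the lattice *large* if $r\le r_0=5S/18$ and *small* if $r\ge r_0$. We use the first sum in (3) for large lattices and the second for small ones, as is customary for theta functions. In both regimes we put $\chi=\max(r/r_0,r_0/r)\ge1$.

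### 2.3 Dependence on direction

On a circle $|x|=\text{const}$, the triple $y_j=x_j^2$ has fixed $\sum y_j=2|x|^2$ and fixed $\sum y_j^2=2|x|^4$. Only its product varies:

$$E=y_1y_2y_3=\tfrac2{27}|x|^6(1+\cos6\varphi), \tag{7}$$

where the angle $\varphi$ is measured from $(2,-1,-1)$.

For any triples with a common sum and a common sum of squares, and with square brackets denoting divided differences,

$$\begin{aligned}\sum_jg(y_j)-\sum_jg(y_j')&=(E-E')\sum_jg[y_j',y_1,y_2,y_3],\\ \frac{d^2}{dE^2}\sum_jg(y_j)&=g'[y_1,y_1,y_2,y_2,y_3,y_3].\end{aligned} \tag{8}$$

To see this, take $g(y)=1/(z-y)$. Then $\sum g(y_j)=P'(z)/P(z)$, where $P(z)=\prod(z-y_j)$ depends on $E$ only through its constant term $-E$, and both identities follow directly. Expansion in $1/z$ gives them for polynomials, and Hermite interpolation gives them for smooth $g$.

Thus $\sum g(y_j)$ increases with $E$ if $g'''>0$, and it is concave in $E$ if $g^{(6)}<0$. The ends of the range of $E$ are included by continuity.

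### 2.4 Large lattices

Up to the factor $I_0(r)^3$, the summand in (3) is

$$\phi(x)=\exp\Big[-\sum_j\psi(x_j^2)\Big],\qquad \psi(y)=\ln\frac{I_0(r)}{I_{\sqrt y}(r)}. \tag{9}$$

As in [6,7], the natural variable is the squared order. Hartman [12] showed that the derivatives of $\psi$ alternate in sign. We need a quantitative form, derived in Appendix A. With $\psi_0(\nu^2)=\int_0^\nu\operatorname{arsinh}(t/r)\,dt$,

$$(-1)^{n-1}\psi^{(n)}(y)\ge(-1)^{n-1}\psi_0^{(n)}(y)>0\qquad(n\ge1,\ y>0). \tag{10}$$

For nodes $0\le y_0\le y_1\le y_2\le y_3$ with $y_1>0$, we also have

$$\tfrac1{80}(r^2+y_3)^{-5/2}\le\psi[y_0,y_1,y_2,y_3]\le0.162\,r^{-5}, \tag{11}$$

where the upper bound requires $y_1\ge1$ and $y_2\ge144$.

We further use the inequality of Amos [13], valid for $n\ge1$ and $t>0$, with two weaker forms:

$$\frac{I_n(t)}{I_{n-1}(t)}\ge\frac{t}{n-\frac12+\sqrt{t^2+(n+\frac12)^2}}\ge e^{-\operatorname{arsinh}(n/t)}\ge1-\frac nt. \tag{12}$$

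It implies $\psi(1)\le\operatorname{arsinh}(1/r)$ and $\psi(1)\le\ln(1+\frac1{2r}+\frac9{8r^2})\le\frac1{2r}+\frac1{r^2}$.

### 2.5 Small lattices

Let $h(s)=I_0(r\sqrt s)$, a power series with positive coefficients. With $k=2\pi x/S$, we now define

$$\phi(x)=h(\max(\rho^2,1))\ \text{ for }|k|<\pi,\qquad \phi(x)=h(1)\ \text{ otherwise}. \tag{13}$$

By (2), the part of the disc $|k|<\pi$ on which $\rho>1$ is the region $\max|k_j|<\pi$. Every mode with $\rho>1$ has exactly one representative there. Hence

$$0\le SZ_\Lambda-\sum_{x\in\Lambda}[\phi(x)-h(1)]\le Sh(1). \tag{14}$$

Write $\rho^2=9-\sum\omega(k_j^2)$ with $\omega(y)=2-2\cos\sqrt y$. On the disc $k_j^2<14$, and there the alternating Taylor series give

$$\tfrac1{60}(1-y/14)\le\omega'''(y)\le\tfrac1{60},\qquad \omega^{(6)}(y)<0.$$

So $\rho^2$ is decreasing and convex in $E$ on each circle. With $\kappa=|k|^2/3<\pi^2/3$, the two extreme directions give

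$$3-\kappa\le1+2\cos\sqrt\kappa\le\rho\le\big(5+4\cos\sqrt{3\kappa}\big)^{1/2}\le3-\kappa+\kappa^2/8. \tag{15}$$

For the last step, bound the cosine by its Taylor polynomial of degree eight. The difference of the squares is then at least $\kappa^2(\frac14-\frac\kappa{10}+\frac{17\kappa^2}{2240})\ge0$.

If $S\ge27$, then $r\ge7.5$, and (12) gives $I_1(t)/I_0(t)\ge0.92$ for $t\ge r$. Thus

$$I_0(r\rho)\le e^{-0.92r(\rho'-\rho)}I_0(r\rho')\qquad(1\le\rho\le\rho'). \tag{16}$$

In particular $h(8)\ge e^{0.46S}h(1)$. By convexity of $h$,

$$h'(s)>S^7h(1)\qquad(s\ge8,\ S\ge100). \tag{17}$$

## 3 The optimal shape

### 3.1 Overall balance

The cases $L=1,2$ are settled in Appendix D, so let $L\ge3$. Put $N(x)=|x|^2/S$, which takes the values $1,3,4,7,\dots$ on $H_L\setminus\{0\}$. The six points with $N=1$ form the *first shell*, on which we write $\phi_1,\rho_1,\kappa_1,E_1$. They lie in the directions of maximal $E$.

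Let $X$ be the set of points of $H_L$ with $N\ge3$. For small lattices we keep only those with $\max|k_j|<\pi$.

Given a linear bijection $M:H_L\to\Lambda$, define the gain on the first shell and the loss outside it:

$$G=\frac1{6\phi_1}\sum_{N(x)=1}[\phi(Mx)-\phi(x)],\qquad D=\frac1{6\phi_1}\sum_{x\in X}[\phi(x)-\phi(Mx)].$$

The omitted terms of (14) vanish for $H_L$ and are nonnegative for $\Lambda$. Result A therefore follows from

$$G-D>0\ \ \text{(large)},\qquad G-D>\frac{Sh(1)}{6\phi_1}\ \ \text{(small)}. \tag{18}$$

To bound the loss, we introduce

$$\begin{aligned}w&=\phi(x)/\phi_1, & C&=\chi^3(44N+6N^2) &&\text{(large)},\\ w&=e^{-0.92r(\rho_1-\rho)}, & C&=\chi(15N+9.1N^2)&&\text{(small)}.\end{aligned}$$

In both regimes $\phi\le w\phi_1$ and $C>100$ on $X$. Appendix C shows that

$$\frac16\sum_XCw<1.3, \tag{19}$$

and that for $L\ge7$

$$\frac16\sum_XN^3w<\begin{cases}0.045\,(1+4L^2/r^2)^{-5/2}&\text{(large)},\\0.33&\text{(small)}.\end{cases} \tag{20}$$

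Every planar lattice has generators $v_1+v_2+v_3=0$ that form a triangle without an obtuse angle. We choose $M$ to map the first shell to $\{\pm v_j\}$. Put $q_j=N(v_j)$ and $1+\epsilon=\frac13\sum q_j$. Heron's formula reads

$$\Big(\sum|v_j|^2\Big)^2-2\sum|v_j|^4=3S^2. \tag{21}$$

It shows that $\epsilon\ge0$, with equality only for an equilateral triangle. Reduced modulo 2, it also shows that $3S\epsilon=\sum|v_j|^2-3S$ is an even integer. Hence either $\epsilon\ge2/(3S)$, or $\Lambda$ is a rotated copy of $H_L$.

### 3.2 Distorted tori

Assume $\epsilon\ge2/(3S)$ and let $\epsilon_*=\min(\epsilon,0.01)$.

*The gain.* We first show that

$$\phi(x)\ge\phi_1e^{-\alpha[N(x)-1]}\quad\text{for all }x,\text{ with some }\alpha\ge13/4. \tag{22}$$

For large lattices, Section 2.3 gives $-\ln\phi(x)\le\psi(4L^2N)+2\psi(L^2N)$. This is concave in $N$, so its tangent at $N=1$ gives (22). By (10) the slope satisfies

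$$\alpha\ge L\operatorname{arsinh}\frac{2L}r+L\operatorname{arsinh}\frac Lr\ge3(\operatorname{arsinh}0.8+\operatorname{arsinh}0.4)>3.36.$$

Here and below we use that $L\operatorname{arsinh}(c/L)$ increases with $L$.

For small lattices, (15) gives $\ln\phi\ge\ln I_0(r+2r\cos\sqrt\kappa)$ on the disc. The right side is convex in $\kappa=N\kappa_1$, because $\ln I_0$ is convex and increasing. Its tangent at $\kappa_1=4\pi^2/(3S)$ gives (22) on the disc. The bound persists outside, where $\phi$ is constant. Using $\sqrt{\kappa_1}\le2\pi/9$, $\rho_1>2.53$ and (12),

$$\alpha=r\kappa_1\,\frac{\sin\sqrt{\kappa_1}}{\sqrt{\kappa_1}}\,\frac{I_1(r\rho_1)}{I_0(r\rho_1)}\ge3.655\times0.920\times0.971>3.25.$$

The gain is now bounded by a sum of three Gaussians, and Appendix B yields

$$G\ge\frac13\sum_je^{-\alpha(q_j-1)}-1\ge1.4\,\epsilon_*. \tag{23}$$

*The loss.* At lattice points we have a second Gaussian bound, $\phi(x)\ge\phi(0)e^{-\bar\alpha N(x)}$. For large lattices it holds with $\bar\alpha=2S\psi(1)$, by concavity of $\psi$. For small lattices it holds with $\bar\alpha=r\kappa_1$, by (15) and because $e^{-t}I_0(t)$ decreases.

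The set $X$ splits into orbits under rotation by $120^\circ$. The orbit average of $N(Mx)$ is a quadratic form invariant under this rotation, so it equals $(1+\epsilon)N(x)$. By Jensen's inequality, the orbit average of $\phi(Mx)$ is at least $\phi(x)e^{-\delta}$, where

$$\delta=\bar\alpha N(1+\epsilon)+\ln[\phi(x)/\phi(0)].$$

We claim that $\delta\le C\epsilon$.

For large lattices put $\beta=S/r=3.6\chi$, so that $\bar\alpha\le\beta+2\beta^2/S$. From $\psi(y)\ge\psi_0(y)\ge y/(2r)-y^2/(24r^3)$ we get $-\ln\phi\ge\beta N-\beta^3N^2/(12S)$. Since $1/S\le\min(3\epsilon/2,1/27)$,

$$\delta/\epsilon\le\beta N+(3+\tfrac2{27})\beta^2N+\tfrac18\beta^3N^2\le C.$$

For small lattices, (12) gives $\ln[\phi(x)/\phi(0)]\le\ln(3/\rho)-r(3-\rho)$. For $1\le\rho\le3$ we have $\ln(3/\rho)\le0.55(3-\rho)$. By (15),

$$\delta\le r\kappa\epsilon+0.55\kappa+r\kappa^2/8.$$

Inserting $r\kappa=\frac{10\pi^2}{27}\chi N$ and $\kappa\le2\pi^2N\epsilon$ again gives $\delta\le C\epsilon$.

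As $C>100$, it follows that $1-e^{-\delta}\le C\epsilon_*$. Then (19) gives $D<1.3\epsilon_*$, so $G-D>0.1\epsilon_*\ge0.027/S$. For small lattices, (16) gives $Sh(1)/(6\phi_1)\le\frac S6e^{-0.39S}$, which is below $0.027/S$ for $S\ge27$. This proves (18).

### 3.3 Rotated tori

Now let $\Lambda\ne H_L$ be the image of $H_L$ under a rotation $M$ by an angle $\varphi'$. Then more than six points of $\mathcal T$ have $|x|^2=3L^2$. By unique factorization of Eisenstein integers, $L$ has a prime factor congruent to $1$ modulo $3$. Hence $L\ge7$.

On the first shell the rotation lowers $E$ by $\eta=\frac12E_1(1-\cos6\varphi')$, which is a positive integer.

By mirror symmetry, $M^{-1}H_L$ also lies in $\mathcal T$, and in $D$ we may replace $\phi(Mx)$ by the mean of $\phi(Mx)$ and $\phi(M^{-1}x)$. Let $E^\pm$ be the values of $E$ at these two points. By (7),

$$\tfrac12(E^++E^-)-E=-N^3\eta\cos6\varphi\le N^3\eta.$$

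In both regimes $\phi$ is decreasing and convex in $E$. The loss at $x$ is therefore at most $N^3\eta\,|\partial\phi/\partial E|$.

*Large lattices.* On the first shell all $y_j\le4L^2$, so (8) and (11) give

$$G\ge\tfrac3{80}(r^2+4L^2)^{-5/2}\eta.$$

On a circle with $N\ge3$, the two larger $y_j$ are at least $NL^2\ge147$. If $E(x)>0$, then all $y_j\ge1$, and (8) and (11) give $|\partial\phi/\partial E|\le0.486\,r^{-5}\phi$.

If $E(x)=0$, the tangent is not available. In that case $E^+=E^-=N^3\eta$, and all $y_j\ge1$ at the rotated lattice point. The first identity in (8), together with (11), then gives the same bound on the loss. By (20),

$$D\le0.486\times0.045\,(r^2+4L^2)^{-5/2}\eta<G.$$

*Small lattices.* By (8), $|\partial\rho^2/\partial E|\le(2\pi/S)^6/120$. On the first circle $k_j^2\le4\kappa_1<0.36$, so there the slope is at least $0.97$ times this value.

Moreover, $h'(\rho^2)$ is proportional to $I_1(t)/t$ at $t=r\rho$. The logarithmic derivative of this function is $I_2/I_1\ge1-2/r>0.92$. Thus $h'(\rho^2)\le w\,h'(\rho_1^2)$ on $X$. Since $\rho_1^2>8$ and $S\ge147$, (20) and (17) give

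$$6\phi_1(G-D)\ge\frac{0.97-0.33}{20}\Big(\frac{2\pi}S\Big)^6\eta\,h'(\rho_1^2)>Sh(1).$$

This proves (18) and completes the proof of Result A.

## 4 Aspect ratio

### 4.1 Overall behavior

Let $S\ge100$. We treat $a=L_2$ and $b=L_1$ as real variables with $ab=S$ and $1\le a\le b$. Put $\tau=b/a=e^u$, $A=a^2$ and $B=b^2$. In both regimes we must study

$$T=\sum_{m,n\in\mathbb Z}F_{mn},\qquad F_{mn}=F\big(g(m^2A)+g(n^2B)+g(m^2A+n^2B+2mnS)\big).$$

For large lattices take $F(z)=e^{-z}$, and let $g$ be $\psi$ with its graph on $[0,1]$ replaced by the chord. At integer $a,b$ we then have $T=Z/I_0(r)^3$.

For small lattices take $F(z)=h(\max(9-z,1))-h(1)$ and $g(\nu^2)=2-2\cos\min(2\pi|\nu|/S,\pi)$. A term with some $|k_j|\ge\pi$ has argument at least $8$ and vanishes. So at integer $a,b$, $T$ is the sum in (14).

In both cases $F$ is convex and nonincreasing, and $g$ is concave and nondecreasing. Each term has kinks only at isolated values of $u$. The series is finite, or it converges exponentially together with its derivatives. We may therefore differentiate termwise almost everywhere and integrate the result.

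Each $F_{mn}$ is convex in $(A,B)$ on the convex set $AB\ge S^2$. The sum $F_{mn}+F_{nm}$ is also symmetric, so $(\partial_B-\partial_A)(F_{mn}+F_{nm})\ge0$ for $B>A$. Now

$$\frac d{du}=B\partial_B-A\partial_A=(B-A)\partial_B+A(\partial_B-\partial_A).$$

We differentiate the four terms $(\pm1,0)$ and $(0,\pm1)$ exactly. For the remaining terms we drop the last operator, whose total contribution is nonnegative. Since $g'$ is nonincreasing,

$$\frac{dT}{du}\ge4Ag'(A)|F'_{10}|\Big[1-\tau^2\frac{F'_{01}}{F'_{10}}-(\tau^2-1)\,\Gamma\sum{}'n^2\frac{F'_{mn}}{F'_{10}}\Big]. \tag{24}$$

Here $\Gamma=\frac12[1+g'(0)/g'(A)]$, and the primed sum runs over $n\ge1$ and all $m$, except $(m,n)=(0,1)$.

Let $V(\nu)=\int_0^{\nu/\sqrt S}\min(t,1)\,dt$. Sections 4.2 and 4.3 provide a number $\gamma\ge\max(3.3,3\Gamma)$ and an even function $f\ge0$, nonincreasing in $|\nu|$ with $f(0)=1$, such that

$$\frac{F'_{mn}}{F'_{10}}\le\frac{f(ma)f(nb)f(ma+nb)}{f(a)^2},\qquad f(\nu')\le f(\nu)\,e^{-\gamma[V(\nu')-V(\nu)]}. \tag{25}$$

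The second bound holds for $\nu'\ge\nu\ge a$ whenever $\nu=a$ or $\nu'\ge2\nu$.

Put $q=e^{-3.3}$. From (25), $f(nb)\le q^{n-1}f(b)$. By convexity of $V$,

$$\sum_{m\ge1}\frac{f(ma)}{f(a)}\le\sum_{m\ge1}e^{-\gamma(m-1)/\tau}\le1+\frac\tau{3.3}.$$

The factor $f(ma+nb)$ is at most $1$ for $m<0$. It is at most $q$ for $m>0$, since $a+b\ge2\sqrt S$. For $m=0$ and $n\ge2$ we have $f(nb)/f(a)\le q$. Hence the primed sum is at most

$$\frac{(1+q)(1+2q)}{(1-q)^3}\Big(1+\frac\tau{3.3}\Big)\frac{f(b)}{f(a)}\le1.25\Big(1+\frac\tau{3.3}\Big)\frac{f(b)}{f(a)}.$$

Next, $V(b)-V(a)$ has $u$-derivative $\frac12(e^{-u}+e^{u/2})>0.94$. With $c=\gamma/3.3\ge1$, this gives $f(b)/f(a)\le\tau^{-1-2c}$. We also have $\Gamma\le1.1c$ and $1.375(1+\tau/3.3)\le0.95(\tau+1/\tau)$. The bracket in (24) is therefore at least

$$1-\tau^{-4c}-0.95\,c\,(\tau^2-\tau^{-2})\tau^{-2c}\ge0.05(1-\tau^{-4c}),$$

where we used $c\sinh2u\le\sinh2cu$. We conclude that

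$$\frac{dT}{du}\ge0.2\,(1-e^{-4u})\,Ag'(A)\,|F'_{10}|>0\qquad(u>0). \tag{26}$$

### 4.2 Large lattices

Take $f(\nu)=e^{-g(\nu^2)}$, which makes the first part of (25) an identity. Let $Y=\operatorname{arsinh}(\sqrt S/r)$ and $\gamma=\sqrt S\,Y\ge10\operatorname{arsinh}0.36>3.5$. The second part of (25) follows from (10), because $\operatorname{arsinh}(\nu/r)\ge Y\min(\nu/\sqrt S,1)$.

Since $g'(0)=\psi(1)$ and $g'(A)\ge\psi_0'(S)=\gamma/(2S)$, we have $\Gamma/\gamma\le\frac17+\psi(1)/Y^2$. It remains to show that $\psi(1)/Y^2\le0.19$. Put $Y_0=\operatorname{arsinh}(10/r)\le Y$.

- For $r\ge10$, we have $\psi(1)\le0.6/r$ and $rY^2\ge r\operatorname{arsinh}^2\sqrt{3.6/r}>3.2$.
- For $1\le r\le10$, the ratio is at most $\sinh Y_0/(10Y_0^2)$. This is convex in $Y_0$ and below $0.13$ at both ends.
- For $r\le1$, we have $\psi(1)\le\operatorname{arsinh}(1/r)\le Y_0-2\le Y_0^2/8$.

Integrating (26) now proves (6) for $r\le r_0$.

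### 4.3 Small lattices

The product formula $h'(s)=\frac{r^2}4\prod_n(1+r^2s/j_{1,n}^2)$, with $j_{1,n}$ the positive zeros of $J_1$, shows that $\ln h'$ is concave. Let $\theta$ be its slope at $s=9-2g(A)$. Take $f(\nu)=e^{-\theta g(\nu^2)}$ for $|\nu|<S/2$, and $f=0$ otherwise. The tangent to $\ln h'$ gives the first part of (25).

Let $k_0=2\pi/\sqrt S\le\pi/5$ and $\gamma=2\theta k_0\sin k_0$. By (12), $\theta\ge\frac r6I_2(3r)/I_1(3r)\ge0.976\,r/6$. Hence

$$\gamma\ge3.655\times0.976\times0.935>3.3,\qquad \Gamma\le\tfrac12(1+k_0/\sin k_0)<1.1.$$

The second part of (25) is trivial for $\nu'\ge S/2$. Otherwise it follows from

$$\int_k^{k'}\big[\sin t-\sin k_0\min(t/k_0,1)\big]\,dt\ge0\qquad(0\le k\le\pi/2,\ k\le k'\le\pi).$$

The integrand is negative only for $t>\pi-k_0$. Its integral over $[\pi/2,\pi]$ is $1-\frac\pi2\sin k_0>0$, which proves the inequality.

Finally, the increase of $T$ must exceed the remainder in (14). With $k=2\pi/b\le k_0$ we have $Ag'(A)=k\sin k\ge35/S^2$ and $|F'_{10}|\ge h'(8)$. Two factorizations of $S$ differ in $u$ by at least $2/S$, and $1-e^{-4u}\ge1/S$ on the upper half of that interval. By (26) and (17), $T$ increases by at least $7S^{-4}h'(8)>Sh(1)$. This completes the proof of Result B.

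## 5 Discussion

Results A and B hold for each $r$ separately, so they order every positive mixture of $Z_\Lambda(r)$. This has several consequences.

- Immortal walkers need on average $\sum_{k\ne0}6/(9-\rho^2)$ steps to meet. This is a mixture with weight $rK_0(3r)$, up to the common zero mode.
- The heat trace $\sum_ke^{-t(1-\lambda)}$ is a mixture, because $e^{t\rho^2/6}=\frac3t\int_0^\infty re^{-3r^2/2t}I_0(r\rho)\,dr$.
- The number of spanning trees is $S^{-1}\prod_{k\ne0}(9-\rho^2)$. Differences of its logarithm follow by integrating differences of $\sum_k(z^2-\rho^2)^{-1}$ over $z^2>9$.
- The honeycomb torus with the same periods has transition eigenvalues $\pm\rho/3$. The inverse probability of reaching a fixed trap is $\sum_k2(1-\xi)/(1-\xi^2\rho^2/9)$, which has the form (4) with $z=3/\xi$.

Thus the hexagon uniquely minimizes the mean encounter time and the heat trace at every $t>0$. It uniquely maximizes the number of spanning trees and the honeycomb trapping probability. For $S\ge100$, all four quantities are strictly monotonic in the aspect ratio.

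The orientation of the hexagon is essential. The $12\times12$ torus also has an equilateral period lattice, but a walk can wind around it in $12$ steps. The periods $(18,0,-18)$ and $(5,8,-13)$ give another torus with $144$ sites. All its nonzero periods have $\max|x_j|\ge13$, so winding takes at least $13$ steps. The two return generating functions first differ at order $\xi^{12}$, and the second torus has the larger $p$ for small $\xi$. Montgomery's shape alone therefore does not guarantee optimality on the lattice. For $H_L$, the shortest periods point in the favorable direction for both sums in (3).

## 6 Conclusions

We have found the best periodic shape for two mortal walkers on a triangular lattice with $3L^2$ sites. It is the same hexagon for every lifetime, and it beats even the rotated tori that are congruent to it. We have also proved the aspect ratio monotonicity proposed in [5] for the triangular lattice with $S\ge100$, down to the $S\times1$ ring.

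Our estimates do not cover the aspect ratio problem for $S<100$. The optimal shape for other numbers of sites, and for the square lattice with twisted boundaries, is not determined here. In those cases it may depend on the lifetime of the walkers.

## Appendix A: Derivation of the bounds on $\psi$

Let $U(t,y)=tI_\nu'(t)/I_\nu(t)$ with $\nu=\sqrt y$. Bessel's equation becomes

$$t\,\partial_tU+U^2=t^2+y.$$

The series of $I_\nu$ has positive coefficients, so $U$ increases with $t$. Hence $\sqrt y\le U\le R:=\sqrt{t^2+y}$. Since $I_\nu/I_0\to1$ as $t\to\infty$,

$$\psi(y)=\int_r^\infty[U(t,y)-U(t,0)]\,\frac{dt}t,$$

and $\psi_0$ is the same integral with $R$ in place of $U$.

For distinct nodes $0\le y_0<y_1<\dots$, put $W_{ij}=(-1)^{j-i-1}U[y_i,\dots,y_j]$. The Leibniz rule for divided differences gives

$$t\,\partial_tW_{ij}+c_{ij}W_{ij}=\delta_{j,i+1}+\sum_{i<l<j}W_{il}W_{lj},\qquad c_{ij}=U(t,y_i)+U(t,y_j)\ge\sqrt{y_j}. \tag{27}$$

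The $W_{ij}$ are bounded as $t\to0$. We use the following comparison principle. If $tf'+c_{ij}f\ge0$ and $f$ is bounded below near $t=0$, then $f\ge0$. Indeed, $f\exp\int_1^tc_{ij}\,dt'/t'$ is nondecreasing, and the exponential tends to zero as $t\to0$.

The corresponding differences $R_{ij}$ of $R$ are positive and decreasing in $t$. They satisfy (27) without the derivative term and with a larger coefficient $c_{ij}$. Induction on $j-i$ therefore gives $W_{ij}\ge R_{ij}$. Integrating over $t$ and merging the nodes proves (10). The lower bound in (11) follows from $R_{03}/t\ge\frac1{16}t(t^2+y_3)^{-7/2}$.

For the upper bound, let $y_1\ge1$ and $y_2\ge144$. Since $U$ increases with $y$,

$$c_{ij}\ge U(t,0)+U(t,1)=t\Big(\frac{I_1}{I_0}+\frac{I_0}{I_1}\Big)-1\ge2t-1.$$

As also $c_{01}\ge1$, comparison gives $W_{01}\le\min(1,\frac3{2t})$.

For $j\ge2$ we have $c_{ij}\ge\max(12,2t-1)$. This implies $c_{ij}-1\ge\frac53t$, $c_{ij}-3\ge\frac43t$ and $c_{ij}-5\ge t$. Comparison with powers of $t$ then gives, in turn,

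$$W_{12},W_{23}\le\frac{0.6}t,\qquad W_{02}\le\frac{0.675}{t^3},\qquad W_{13}\le\frac{0.27}{t^3},\qquad W_{03}\le\frac{0.81}{t^5}.$$

Integrating the last bound proves (11). Coinciding nodes follow by continuity.

## Appendix B: The first shell

We show that $\Phi=\frac13\sum e^{-\alpha(q_j-1)}\ge1+1.4\epsilon_*$. By the power mean inequality it suffices to take $\alpha=13/4$.

At fixed $\epsilon$, (21) fixes $\sum q_j$ and $\sum q_j^2$. By (8), $\Phi$ decreases as $q_1q_2q_3$ increases. We increase this product until the triangle has a right angle or its two shorter sides are equal.

*Right triangle.* Here $q_{1,2}=\frac{\sqrt3}2e^{\mp v}$ with $v\ge0$. With $c=\alpha\sqrt3/2>1$,

$$\frac d{dv}\big(e^{-\alpha q_1}+e^{-\alpha q_2}\big)=2c\,e^{-c\cosh v}\sinh(c\sinh v-v)\ge0.$$

Hence $\Phi\ge\frac23e^{\alpha-c}>1.03$.

*Isosceles triangle.* Here $q_1=q_2=1+\epsilon-\sigma/2$ and $q_3=1+\epsilon+\sigma$, where $\sigma^2=2\epsilon+\epsilon^2\le1/3$. Thus

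$$\ln\Phi=-\alpha\epsilon+\ell(\alpha\sigma),\qquad \ell(t)=\ln\tfrac13(2e^{t/2}+e^{-t}).$$

The function $\ell$ generates the cumulants of a variable with two values a distance $3/2$ apart. So $\ell(0)=\ell'(0)=0$, $\ell''(0)=\frac12$ and $|\ell'''|\le(3/2)^3/(6\sqrt3)<\frac13$. Using $\epsilon\le\sigma^2/2$,

$$\ln\Phi\ge\sigma^2\Big(\frac{\alpha^2}4-\frac\alpha2-\frac{\alpha^3\sigma}{18}\Big)\ge\sigma^2(1.015-1.91\sigma).$$

This is at least $1.4\epsilon$ for $\sigma\le0.14$, and at least $0.014$ for $0.14\le\sigma\le0.5$. For $0.5\le\sigma\le1/\sqrt3$ we use $\Phi\ge\frac23e^{\alpha(\sigma/2-\epsilon)}$, which increases with $\sigma$ and exceeds $1.02$ at $\sigma=0.5$.

## Appendix C: The outer shells

*Large lattices.* By (10) and (12), for integers $n\ge1$,

$$\int_{n-1}^n\operatorname{arsinh}\frac tr\,dt\le\psi(n^2)-\psi((n-1)^2)\le\operatorname{arsinh}\frac nr.$$

Thus $\psi(n^2)$ is a convex sequence. Put $d_j=\psi(j^2L^2)-\psi((j-1)^2L^2)$. The same bounds give

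$$d_2-d_1\ge\frac{L(L-\frac12)}{\sqrt{r^2+4L^2}},\qquad d_j\ge\hat d_j:=L\int_{j-1}^j\operatorname{arsinh}\frac{1.2\chi t}L\,dt.$$

In particular $d_2-d_1\ge1$ for $L\ge7$.

The points of $H_L$ are $Ln$ with $n\in\mathcal T$ and $n_1\equiv n_2\equiv n_3\pmod3$. We sort them by $m=\max|n_j|$. There are six points with $m=N=3$ and six with $m=N=4$. For each $m\ge5$ there are at most $6m$ points, with $N\le m^2/3$. The two smaller $|n_j|$ add up to $m$, so convexity gives

$$-\ln w=2d_3+d_2-d_1\quad(m=3),\qquad-\ln w\ge2d_2+d_3+\dots+d_m\quad(m\ge4).$$

Each $\hat d_j$ increases with $L$ and $\chi$. For $j\ge3$, with $v=2L/r$,

$$\chi\,\partial_\chi\hat d_j\ge\frac{Lv}{\sqrt{1+v^2}}\ge\max\Big(\frac32,\ \frac{5v^2}{2(1+v^2)}\Big).$$

Every exponent contains at least two such terms. So the bounds on $w$ still decrease with $\chi$ after multiplication by $\chi^3$ or by $(1+v^2)^{5/2}$. It therefore suffices to take $\chi=1$ and the smallest $L$, where we have these lower bounds:

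| | $\hat d_2$ | $\hat d_3$ | $\hat d_4$ | $\hat d_j,\ j\ge5$ |
|---|---|---|---|---|
| $L=3$ | 1.69 | 2.63 | 3.40 | 4 |
| $L=7$ | 1.77 | 2.91 | 3.97 | 4 |

The contributions of $m=3$, $m=4$ and $m\ge5$ to (19) are below $0.97$, $0.03$ and $0.01$. Their contributions to (20) are below $0.0295$, $0.002$ and $0.002$, while $(1+v^2)^{5/2}<1.33$. Both claims follow.

*Small lattices.* By (15),

$$-\ln w\ge3.362\,\chi\,[N(1-\kappa/8)-1],\qquad\kappa\le\min(4\pi^2N/81,\ \pi^2/3).$$

Thus $-\ln w$ is at least $4.88\chi$ for $N=3$, at least $6.80\chi$ for $N=4$, and at least $(1.97N-3.37)\chi$ for $N\ge7$. Again $\chi=1$ is the worst case.

The equation $i^2+ij+j^2=N$ has at most $2(2\lfloor\sqrt{4N/3}\rfloor+1)$ integer solutions, which is at most $2N$ for $N\ge7$. With this count, successive terms from $N=7$ on have ratio below $1/4$ in both sums.

The contributions of $N=3$, $N=4$ and $N\ge7$ to (19) are then below $0.97$, $0.23$ and $0.06$. Their contributions to (20) are below $0.21$, $0.075$ and $0.035$.

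## Appendix D: The two smallest hexagons

For $L=1$, the nonzero modes of the hexagon are the only two zeros of $\rho$. Any other torus with three sites has a nonzero mode with $\rho>0$, and (5) follows from (3).

For $L=2$ we use the interpolation method known from energy minimization on spheres [14]. The eleven nonzero modes of the hexagon have $s=\rho^2\in\{0,1,4\}$. Let $Q$ be the Hermite interpolant of $h$ at the nodes $0,1,1,4,4$. All derivatives of $h$ are positive, so $h\ge Q$ for $s\ge0$, with equality at these modes.

The zero mode is common to all tori. It therefore suffices to show that the hexagon uniquely minimizes $\sum_{\text{modes}}Q(s)$.

Put $J=s-3=6\lambda$. By Newton's formula, $Q$ is a combination with positive coefficients of

$$1,\qquad J+3,\qquad(J+3)(J+2),\qquad(J+3)(J+2)^2,\qquad J^4+6J^3+9J^2-4J-12.$$

The mode average of each polynomial is the sum of its Fourier coefficients over $\Lambda$. The coefficient of $J^n$ at $x$ counts the $n$-step paths to $x$:

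| $\lvert x\rvert^2$ | 1 | 3 | 4 | 7 | 9 | 12 |
|---|---|---|---|---|---|---|
| $J$ | 1 | 0 | 0 | 0 | 0 | 0 |
| $J^2$ | 2 | 2 | 1 | 0 | 0 | 0 |
| $J^3$ | 15 | 6 | 6 | 3 | 1 | 0 |
| $J^4$ | 60 | 48 | 34 | 16 | 12 | 6 |

All five polynomials have nonnegative coefficients at $x\ne0$. The nonzero points of $H_2$ contribute only to the quartic, and they contribute $6\times6=36$.

By Hermite's bound, any lattice of index $12$ contains a pair $\pm x\ne0$ with $|x|^2\le12$, and with $|x|^2<12$ unless it is equilateral. The only equilateral one is $H_2$. Every other lattice thus contains a pair with $|x|^2\le9$. This pair contributes at least $2\times18=36$ to the quartic and a strictly positive amount to the cubic. This proves (5) for $L=2$.
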